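\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Sharp bounds for symplectic isotopies in dimension greater than four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every six-dimensional product $Q$ of a disk and an ellipsoid, and for all $R$ and $S$, we decide whether a Hamiltonian isotopy of $B^4(R)\times\RR^2$ can move $Q$ into $B^4(S)\times\RR^2$. We solve the same problem for polydisks in every dimension $2n\ge 6$. For the domains $Q$, the lower bound on $R$ and the isotopies which attain it are also valid in all dimensions.
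\end{abstract}

\section{Introduction}

Give $\CC^n$ its standard symplectic form and write $\mu_j=\pi|z_j|^2$. Our domains are ellipsoids, polydisks and the polylike domains of Hind \cite{H2}:
$$E(a_1,\dots,a_n)=\Big\{\sum_j\frac{\mu_j}{a_j}\le1\Big\},\qquad P(a_1,\dots,a_n)=\{\mu_j\le a_j\text{ for all }j\},$$
$$Q=Q(b,a_2,\dots,a_n)=B^2(b)\times E(a_2,\dots,a_n).$$
Here $B^{2n}(R)=E(R,\dots,R)$. Our targets are the open sets
$$Z(R)=\{\mu_1+\mu_2<R\}=\mathring B^4(R)\times\CC^{n-2}.$$
We say that a compact set $X$ {\it can be squeezed into $Z(S)$ within $Z(R)$} if some Hamiltonian isotopy with compact support in $Z(R)$ carries $X$ into $Z(S)$. For $X=Q$ this is only of interest when $S\le a_2+b$.

The first restrictions on such isotopies were found in dimension $4$, by Floer, Hofer and Wysocki \cite{FHW} for polydisks in polydisks and by Hind \cite{H1} for polydisks in balls. Gutt and Usher \cite{GU} later obtained many knotted embeddings of toric domains from filtered symplectic homology. See also \cite{Co} for recent results in dimension $4$, and \cite{CS} for Lagrangian tori in a ball. The theorem we improve is the following.

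\begin{theorem}\label{hind}(Hind \cite{H2}, Theorem 1.3)
If $a_2<b$ and $a_j>2a_2$ for all $j\ge3$, then $Q$ cannot be squeezed into $Z(a_2+b)$ within $Z(2a_2+b)$.
\end{theorem}

Hind observed that the bound is sharp when $b>2a_2$. This leaves three questions. What is the bound for the other values of the parameters? Is it sharp? Once it is exceeded, how far can $Q$ be squeezed?

The answers involve the Fibonacci staircase. Let $\tau$ be the golden ratio, and put $r_{-1}=\frac12$ and $r_{i+1}=3-1/r_i$. Then $r_0,r_1,r_2,r_3,\ldots=1,2,\frac52,\frac{13}5,\dots$ increases to $\tau^2$. For $a\le a'$ define
$$c(a,a')=c(a',a)=\begin{cases}\min_{i\ge0}\max(r_ia,\,a'/r_i)&\text{if }a'/a<\tau^4,\\ 3aa'/(a+a')&\text{if }a'/a\ge\tau^4.\end{cases}$$
This function is continuous and nondecreasing in each variable. The minimum is attained when $r_{i-1}r_i\le a'/a\le r_ir_{i+1}$, and the recursion gives
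\begin{equation}\label{cbounds}
\min(2a,a')\le c(a,a')\le\min\Big(a',\frac{3aa'}{a+a'}\Big).
\end{equation}
It also gives $c(a,a')<3aa'/(a+a')$ whenever $a'/a<\tau^4$ is not one of the numbers $r_ir_{i+1}$. We will use two facts from dimension $4$.

\begin{theorem}\label{four}
\begin{enumerate}[i.]
\item (McDuff--Schlenk \cite{MSc}) If $1\le a'/a<\tau^4$ and $S>c(a,a')$, then $E(a,a')$ embeds symplectically in $\mathring B^4(S)$.
\item (McDuff \cite{Mc}, Corollary 1.6) Any two symplectic embeddings of a four-dimensional ellipsoid into $\mathring B^4(R)$ are isotopic.
\end{enumerate}
\end{theorem}

Now let $b,a_2,\dots,a_n$ be arbitrary positive numbers, and let $a\le a'$ be the two smallest of $a_2,\dots,a_n$. Set
$$\kappa=\min\{a+b,\ 3b,\ c(a,a')\},\qquad \rho=b+\min\{2a_2,\ a_2+b,\ \max(a_2,a')\},$$
$$\rho(S)=\begin{cases}\max(\rho,\,a+2b)&\text{if }b<a\text{ and }S\le a'<a+b,\\ \rho&\text{otherwise.}\end{cases}$$

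\begin{theorem}\label{main}
Let $n\ge3$ and $S\le a_2+b$.
\begin{enumerate}[i.]
\item If $Q$ can be squeezed into $Z(S)$ within $Z(R)$, then $R>\rho(S)$.
\item If $R>\rho(S)$ and $S>\kappa$, then $Q$ can be squeezed into $Z(S)$ within $Z(R)$.
\item If $S\le\kappa$ and $S\sum_{j\ge2}1/a_j\le3$, then there is no symplectic embedding $Q\to Z(S)$.
\end{enumerate}
\end{theorem}

Under the hypotheses of Theorem \ref{hind} we have $\rho(S)=2a_2+b$. When $n=3$, the second assumption in $(iii)$ follows from the first by (\ref{cbounds}). So in dimension $6$ the answer is complete.

\begin{corollary}\label{six}
For all $b,a_2,a_3$ and all $S\le a_2+b$, the domain $Q(b,a_2,a_3)$ can be squeezed into $Z(S)$ within $Z(R)$ if and only if $S>\kappa$ and $R>\rho(S)$.
\end{corollary}

For example, let $1\le b\le2$ and $x\ge\tau^4$. Then $Q(b,1,x)$ can be squeezed into $Z(b+1)$ within $Z(R)$ exactly when $R>b+2$ and $(2-b)x<b+1$. There can also be two thresholds. To squeeze $Q(1,10,10)$ into $Z(S)$ we need precisely $R>11$ if $10<S\le11$, and precisely $R>12$ if $3<S\le10$, while $S\le3$ is impossible.

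For polydisks the answer is complete in every dimension. It extends \cite{H2}, Theorem 1.5.

\begin{theorem}\label{poly}
Let $n\ge3$, let $m\le m'$ be the two smallest of $a_1,\dots,a_n$, and let $S\le a_1+a_2$. Then $P(a_1,\dots,a_n)$ can be squeezed into $Z(S)$ within $Z(R)$ if and only if
$$S>\min(m+m',3m)\quad\text{and}\quad R>a_1+a_2+m.$$
\end{theorem}

One range is left open for polylike domains. If $n\ge4$ and $3(\sum_{j\ge2}1/a_j)^{-1}<S\le\kappa$, then Theorem \ref{main} $(i)$ applies, but we do not decide whether $Q$ embeds in $Z(S)$ at all.

For $E(a,a')\times\CC^N$ the embedding bound $c(a,a')$ is a theorem of McDuff and Siegel \cite{MSi}, completing work which includes \cite{HK}, \cite{H3} and \cite{CGH}. For $P(m,m')\times\CC^N$ the bound $\min(m+m',3m)$ appears in Siegel \cite{Si}; see also Hind and Opshtein \cite{HO}. Those results do not imply $(iii)$, where no factor of $Q$ is assumed to be large.

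\vspace{0.2in}

{\bf Outline of the paper.}

Section \ref{sh} proves the lower bounds on $R$. It uses filtered symplectic homology, in the spirit of \cite{FHW} and \cite{GU}, in place of the finite energy curves of \cite{H2}.

Section \ref{iso} constructs the isotopies. Its main point is to join the folded embeddings of Guth \cite{Gu} and Hind \cite{H3} to the inclusion without using any unnecessary room.

Section \ref{emb} proves the lower bounds on $S$. An embedding into too small a $Z(S)$ gives a monotone Lagrangian torus. We show that the disk potential of this torus has the periods of $\CC P^2$. Hodge theory then forces these periods to come from only two of the variables, and this reduces the problem to plane geometry.

\section{Symplectic homology.}\label{sh}

\subsection{The first threshold.}

We recall the symplectic homology of Floer and Hofer \cite{FH}, with rational coefficients. The Hamiltonians have the form $H=\sum\lambda_j\mu_j+h$, where the $\lambda_j$ are positive nonintegers and $h$ is bounded together with its derivatives. The action of a $1$-periodic orbit is its enclosed area minus $\int H$. We write $HF^A(H)$ for the Floer homology in actions below $A$.

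If $H\le H'$ there are continuation maps $HF^A(H)\to HF^A(H')$, compatible with composition and with increasing $A$. For $A=\infty$ such a map is an isomorphism if the integer parts of the $\lambda_j$ do not change. For a compact set $X$, the group $SH^A(X)$ is the direct limit of $HF^A(H)$ over all $H$ which are nonpositive near $X$.

Let $E=\{H_E\le1\}\subset\CC^l$ be an ellipsoid, with $H_E=\sum\mu_j/a_j$. Let $N_1\le N_2\le\cdots$ list the positive multiples of the $a_j$, with repetitions, and put $N_0=0$. Fix a small $\eta>0$ and a smooth convex function $g$ with $g(x)=0$ for $x\le\eta/2$ and $g(x)=x-\eta$ for $x\ge2\eta$. Note that $0\le xg'-g\le\eta$. The standard computation for ellipsoids, see \cite{FHW} and \cite{Vi}, says the following about $K_E=g(\Lambda(H_E-1))$, for large generic $\Lambda$.

\begin{quote}
$(*)$ The group $HF^A(K_E)$ is zero for $A<0$. For $N_k+\eta<A<N_{k+1}$ it equals $SH^A(E)$, and is a copy of $\QQ$ in degree $l+2k$. It is generated by the image of the single orbit of $\lambda H_E-C$, for any $N_k<\lambda<C<A$.
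\end{quote}

Now let $X=E_1\times\dots\times E_p\subset\CC^n$ be a product of ellipsoids. For $v\in\ZZ^n_{\ge0}$ define
$$\|v\|=\max_X\sum_j v_j\mu_j,\qquad \|v\|^+=\min_j\|v+e_j\|,\qquad q_v=\sum_j(v_j+\epsilon)\mu_j,$$
where the $e_j$ are the standard basis vectors and $\epsilon>0$ is small. Given $A>\|v\|$, choose $C$ with $\max_Xq_v<C<A$. The Hamiltonian $q_v-C$ has one orbit, of action $C$. Let $x_v\in SH^A(X)$ be its image. By continuation, $x_v$ does not depend on $\epsilon$ or $C$.

\begin{lemma}\label{persist}
If $A'<\|v\|<A<\|v\|^+$, then $x_v\in SH^A(X)$ is not in the image of $SH^{A'}(X)$.
\end{lemma}

\begin{proof}
Put $s_i=\max v_ja_j$ and $s_i'=\min(v_j+1)a_j$, where $j$ runs over the coordinates of $E_i$. Then $\|v\|=\sum s_i$. Since $\|v\|^+>\|v\|$, we have $s_i'>s_i$ for all $i$, and $\|v\|^+-\|v\|=\min_i(s_i'-s_i)$. Thus $s_i$ and $s_i'$ are consecutive terms of the sequence $N_k$ of $E_i$.

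The Hamiltonians $K=\sum K_{E_i}$ are cofinal as $\Lambda\to\infty$. After a small perturbation of each summand, the Floer complex of $K$ is the tensor product of the complexes $\mathcal C_i$ of the $K_{E_i}$, and actions add. Take $C=\|v\|+p\eta$, and split $q_v-C$ as $\sum F_i$, where $F_i=\sum(v_j+\epsilon)\mu_j-s_i-\eta$ involves the coordinates of $E_i$. Then $x_v$ is represented by $y_1\otimes\dots\otimes y_p$, where $y_i\in\mathcal C_i$ is the image of the orbit of $F_i$.

Let $\lambda=\max(v_j+\epsilon)a_j$, which lies in $(s_i,s_i+\eta)$ for small $\epsilon$. We have $F_i\le\lambda H_{E_i}-s_i-\eta$, and the coefficients on both sides have integer parts $v_j$. By $(*)$, the cycle $y_i$ generates the homology of $\mathcal C_i$ below action $s_i'-\eta$, whereas the homology below action $s_i-\eta$ lies in lower degree. Hence there is a linear functional $\alpha_i$ on $\mathcal C_i$ with $\alpha_i(y_i)=1$ which kills all generators of action below $s_i-\eta$, and the boundaries of all generators of action below $s_i'-\eta$.

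The functional $\alpha_1\otimes\dots\otimes\alpha_p$ is $1$ on our representative of $x_v$. It kills all generators of action below $\|v\|-p\eta$. By the Leibniz rule it also kills the boundaries of all generators of action below $\|v\|^+-p\eta$. For small $\eta$ this proves the lemma.
\end{proof}

\begin{proposition}\label{first}
No symplectomorphism with compact support in $\{\sum v_j\mu_j<\|v\|^+\}$ maps $X$ into $\{\sum v_j\mu_j<\|v\|\}$.
\end{proposition}

\begin{proof}
Suppose that $\phi$ does. Then $\|v\|^+>\|v\|$, since otherwise $\phi$ fixes a point of $X$ where $\sum v_j\mu_j=\|v\|$. For small $\epsilon$ and $\eta$ we can choose
$$S'+2\eta<\|v\|<C<A<\|v\|^+$$
so that $q_v<S'$ on $\phi(X)$, and $q_v<C$ on $X$ and on the support of $\phi$.

The Hamiltonian $G=g(q_v-S')\circ\phi$ vanishes near $X$, and all of its orbits have action at most $S'+\eta$. Moreover $q_v-C\le G$. Indeed, on the support of $\phi$ the left side is negative, and elsewhere $G\ge q_v-S'-\eta$. So $x_v\in SH^A(X)$ comes from $HF^A(G)=HF^{S'+2\eta}(G)$, contradicting Lemma \ref{persist}.
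\end{proof}

Take $v=e_1+e_2$. For a polydisk $\|v\|^+=a_1+a_2+m$, which is the bound on $R$ in Theorem \ref{poly}. For $Q$ we have $\|v\|=a_2+b$ and $\|v\|^+=\rho$. So a squeezing of $Q$ requires $R>\rho$.

\subsection{The second threshold.}

The next proposition finishes the proof of Theorem \ref{main} $(i)$.

\begin{proposition}\label{second}
If $b<a$ and $a'<a+b$, then $Q$ cannot be squeezed into $Z(a')$ within $Z(a+2b)$.
\end{proposition}

Here we need the equivariant theory. For a convex domain $X$, let $CH^A(X)$ be the degree $n+3$ part of its positive $S^1$-equivariant symplectic homology in actions below $A$. A compactly supported symplectomorphism $\phi$ with $\phi(X)\subset X'$ induces $\phi^*:CH^A(X')\to CH^A(X)$, functorially. We use the following standard properties, see \cite{Vi}, \cite{BO}, \cite{GH} and \cite{GU}, section 2.

\begin{enumerate}[(a)]
\item $CH^\infty(X)=\QQ$, and every $\phi^*$ is an isomorphism for $A=\infty$. For an ellipsoid with $N_2<A$ we have $CH^A=CH^\infty$.
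\item The Gysin sequence gives a natural map from $CH^A(X)$ to the degree $n+4$ part of $SH^A(X)$. It is an isomorphism for an ellipsoid with $N_2<A<N_3$.
\item If $\partial X$ is smooth and nondegenerate, the equivariant groups are computed by a filtered complex generated by the good Reeb orbits. Hence the dimension of the kernel of $CH^{A'}(X)\to CH^A(X)$ is at most the number of orbits of index $n+4$ and action below $A$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{second}]
Let $\phi$ be such a squeezing. By Proposition \ref{first} we have $a+2b>a_2+b$, so there is room to rotate the coordinates until $a_2=a$ and $a_3=a'$. After shrinking $Q$ slightly we may assume that $a<a'<a_j$ for $j\ge4$.

Approximate $Q$ by the smooth domains of \cite{H2}, section 2.1, and perturb them to be nondegenerate. The orbits of bounded action are given by \cite{H2}, Lemma 2.1. Those lying in one of the two factors have index congruent to $n-1$ modulo $2$. The $l$-fold boundary of the disk and the $i$th orbit of the ellipsoid combine to give two orbits, of action close to $lb+N_i$ and of indices $n-2+2(l+i)$ and $n-1+2(l+i)$. So there are just two orbits of index $n+4$, with actions close to $a'+b$ and $a+2b$. Passing to the limit in (c), the kernel of $CH^{A'}(Q)\to CH^A(Q)$ is zero for $A<a'+b$, and has dimension at most $1$ for $A<a+2b$.

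Let $v=e_1+e_2$ and $v'=e_2+e_3$. Then $\|v\|=a+b<\|v\|^+$ and $\|v'\|=a'<\|v'\|^+$. Choose ellipsoids
$$E_0=\{q_v\le C_0\}\supset Q,\qquad E_1=\{q_{v'}\le C_1\}\supset Q,\qquad E_2=\{q_v\le C_2\}\supset\phi(Q),$$
with $C_0$ just above $a+b$, with $C_1$ just above $a'$, and with $C_2<a'$. Let $A'$ be just above $C_0$. By (a), the groups $CH^{A'}(E_i)$ map onto three lines $\ell_0,\ell_1,\ell_2$ in $CH^{A'}(Q)$, the last by $\phi^*$.

These lines are independent. By (b), $(*)$ and Lemma \ref{persist}, the line $\ell_0$ does not come from action below $a+b$, while $\ell_1$ and $\ell_2$ do. The same argument for $v'$ shows that $\ell_1$ and $\ell_2$ are distinct at action just above $C_1$. They remain distinct at action $A'$ because $A'<a'+b$.

Now choose $a'+b<C<A<a+2b$ so that $E=\{q_v\le C\}$ contains the support of $\phi$. Since $E$ contains $E_0$ and $E_2$, and $\phi(E)=E$, property (a) shows that $\ell_0$ and $\ell_2$ have the same image in $CH^A(Q)$. The ellipsoid $\{q_{e_1+e_2+e_3}\le C\}$ contains $Q$, and lies in both $E$ and $\{q_{v'}\le C\}\supset E_1$. All these ellipsoids have $N_2<A$, so by (a) again $\ell_1$ has this same image. Therefore the kernel of $CH^{A'}(Q)\to CH^A(Q)$ has dimension at least $2$, a contradiction.
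\end{proof}

\section{Construction of isotopies.}\label{iso}

A smooth path of symplectic embeddings of a compact convex domain into $Z(R)$ is induced by a Hamiltonian isotopy with compact support in $Z(R)$. So it is enough to construct such paths.

\subsection{A family of folds.}

The folding pattern in the next lemma is that of \cite{H3}. We go through it because we need the map to fix part of its domain, and to depend on a parameter.

\begin{lemma}\label{fold}
Let $\epsilon,T>0$. For $h\ge1$ let $Y_h\subset\CC^3$ be the union of $P(h,2,T)$ and $P(h+T,1,T)$. There is a smooth family of symplectic embeddings $\Phi_h:Y_h\to Z(h+2+\epsilon)$ such that $\Phi_h$ is the identity on $P(h,2,T)$.
\end{lemma}

\begin{proof}
It suffices to construct $\Phi_1$, with the extra property that points with $z_1\ne0$ map to points with $z_1\ne0$. Indeed, let $\sigma$ add $h-1$ to $\mu_1$ while fixing $\arg z_1$, $z_2$ and $z_3$. We then take $\Phi_h=\sigma\Phi_1\sigma^{-1}$ on $\{\mu_1>h-1\}$, and the identity on $\{\mu_1\le h\}$.

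Let $\delta$ be small. We first choose symplectic coordinates $(\xi,G)$ on the $z_2$-plane in which $B^2(1)$ lies in $D=(0,1)\times(0,1+\delta)$, and such that
\begin{equation}\label{trade}
\mu_2+G\le2+3\delta\quad\text{on }[0,2]\times[0,1+\delta].
\end{equation}
This is possible because the sets $\overline D\cup([0,2]\times[t,1+\delta])$ are nested and have area $2+2\delta-t$. We enlarge finitely many of them to nested smooth disks, and map these and a disk of area $1$ in $D$ to round disks, compare \cite{Sch}, Lemma 3.1.5. The flow of $G$ translates $\xi$, and in unit time moves $D$ to the disjoint rectangle $D'=(1,2)\times(0,1+\delta)$.

Put $h_0=1+5\delta$. Attach a long strip $\{0\le s\le8N,\ 0\le y\le\delta\}$, with area form $dy\wedge ds$, to the disk $B^2(h_0)$ along its end $s=0$. For large $N$ the resulting surface contains a symplectic image of $B^2(1+T)$, by a map which is the identity near $B^2(1)$. Apply this map to the $z_1$ coordinate of $Y_1$. Over the strip, the fibers then lie in $D\times B^2(T)$.

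Cut the strip into pieces of unit length. The first, third, fifth and so on are called {\it connectors}. The others are, in cyclic order, an {\it outward shift}, a {\it lift}, an {\it inward shift} and a {\it drop}. On each piece use a coordinate $s\in[0,1]$, and fix a function $0\le\beta(s)\le1+\delta$ of integral $1$ which vanishes near $0$ and $1$. Define a Hamiltonian $H_s$ on the fibers by
$$H_s=\begin{cases}0&\text{on connectors,}\\ K\beta(s)\im z_3&\text{on shifts,}\\ \beta(s)G&\text{on lifts,}\\ -\beta(s)G&\text{on drops,}\end{cases}$$
where $K$ exceeds the diameter of $B^2(T)$. Let $\phi_s$ be its flow along the whole strip, with the sign convention $\iota_X\omega=dH$. Over the strip apply the symplectic map
$$(s,y,\zeta)\mapsto(s,\ y+H_s(\phi_s\zeta),\ \phi_s\zeta),\qquad\zeta=(z_2,z_3).$$
The $i$th shift moves $z_3$ from $B_{i-1}$ to $B_i$, where $B_i$ is the translate of $B^2(T)$ by $i$ times $K$ along the real axis. Lifts move $z_2$ from $D$ to $D'$, and drops move it back.

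Finally we immerse the base in the $z_1$-plane, keeping $B^2(h_0)$ fixed. In polar coordinates $(\mu_1,\theta)$, with $\theta\in\RR/\ZZ$, we send $(s,y)$ to
$$\begin{array}{ll}
(h_0+2\delta+2\delta s,\ -y/2\delta)&\text{on outward shifts,}\\
(h_0+6\delta+y/(1-\delta),\ (1-\delta)s)&\text{on lifts,}\\
(h_0+4\delta-2\delta s,\ y/2\delta)&\text{on inward shifts,}\\
(h_0+(y-\delta)/(1-\delta),\ (1-\delta)s)&\text{on drops.}
\end{array}$$
These maps preserve area. Shifts land in the annulus $\{2\delta\le\mu_1-h_0\le4\delta\}$, lifts in a polar rectangle outside it, and drops in a polar rectangle inside it which misses the origin.

Each connector has area $\delta$. On either side of the annulus, the complement of the rectangle in $\{|\mu_1-h_0|<8\delta\}$ is connected and has area more than $2\delta$. We embed each connector in the appropriate one of these regions, preserving area, so that it joins its two neighbors smoothly. The first connector is placed in $\{0\le\mu_1-h_0\le2\delta\}$.

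The composition is a symplectic immersion $\Phi_1$, and we check that it is injective.
\begin{itemize}
\item On a single shift, $y$ ranges over an interval of length $\delta$ once $s$ and $\zeta$ are given, and we only reduce it modulo $2\delta$.
\item Consecutive shifts are separated by $z_2$, and other pairs of shifts by $z_3$. Shifts are separated from all other pieces by $z_1$.
\item The three pieces between the $i$th shift and the next have $z_3\in B_i$, while the disk and the first connector have $z_3\in B_0$. So different groups are disjoint.
\item Within a group, the two connectors are separated from each other by $z_2$, and a connector is separated from the remaining piece by $z_1$.
\end{itemize}
On lifts $\mu_1\le1+G+O(\delta)$, and elsewhere $\mu_1\le1+O(\delta)$. By (\ref{trade}) the image lies in $Z(3+O(\delta))$.
\end{proof}

\subsection{The proof of Theorem \ref{main} $(ii)$.}

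If $a_2\ne a$ then $\rho=a_2+b$, and a unitary rotation exchanges $z_2$ with the coordinate of $a$ while keeping $Q$ in $Z(R)$. This does not increase $\rho(S)$. The coordinates $z_3,\dots,z_n$ can be permuted freely. So we may assume that $a_2=a$, $a_3=a'$ and $S\le a+b$. Taking products with the identity, we may also assume that $n=3$. Below, $T$ is large and $\epsilon$ is small.

{\it Case 1: $S>a'$ and $R>a'+b$.} Since $Q\subset B^6(a'+b)$, a rotation exchanging $z_1$ and $z_3$ does what is needed. From now on we exclude this case.

{\it Case 2: $b<a$.} If $a'\ge a+b$, then $\rho=a+2b$ and $c(a,a')\ge a+b$. If $a'<a+b$, then $\rho=a'+b$ and $c(a,a')=a'$, so $S\le a'$. Either way, the hypotheses give $R>a+2b$ and $S>3b$. Scale so that $b=1$, and exchange $z_1$ and $z_2$ by a rotation. As $h$ decreases from $a$ to $1$, the maps $\Phi_h$ join the inclusion to an embedding into $Z(3+\epsilon)$, inside $Z(a+2+\epsilon)$.

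{\it Case 3: $b\ge a$.} Here $3b>c(a,a')$, so $S>c(a,a')$. If $a'\le2a$ we are in Case 1. Thus, scaling so that $a=1$, we have $x=a'>2$ and $\rho=b+2$.

Suppose first that $x\ge\tau^4$. Decreasing $h$ from $b$ to $1$ joins the inclusion to $\Phi_1|_Q$ inside $Z(R)$. Next precompose with a rotation exchanging $z_1$ and $z_3$. This keeps $Q$ in $Y_1$, and takes it to $Q'=E(x,1)\times B^2(b)$.

For $\frac x{x+1}\le\lambda\le1$ we have $Q'\subset\sqrt\lambda\,Y_1$. Indeed $\mu_2\le1\le2\lambda$ on $Q'$, and $\mu_1\ge\lambda$ implies $\mu_2\le1-\lambda/x\le\lambda$. So the maps $z\mapsto\sqrt\lambda\,\Phi_1(z/\sqrt\lambda)$ continue the isotopy to an embedding into $Z((3+\epsilon)\frac x{x+1})\subset Z(S)$.

Now suppose that $x<\tau^4$. Consider the four-dimensional ellipsoids
$$E_1=\{\mu_1+2\mu_2\le\rho\}\subset E_2=\{\tfrac12\mu_1+2\mu_2\le\rho\},$$
$$E_3=\{\tfrac12\mu_1+\tfrac52\mu_2\le\rho\}\subset E_4=\{\tfrac25\mu_1+\tfrac52\mu_2\le\rho\}.$$
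They all contain $P(b,1)$. Also $E_3\subset E_2$ and $E_1\subset\mathring B^4(R)$. Theorem \ref{four} $(i)$ gives embeddings $f_2$ and $f_4$ of $E_2$ and $E_4$ into $\mathring B^4(R)$. Applying Theorem \ref{four} $(ii)$ to $E_1$ and then to $E_3$, we see that the inclusion of $P(b,1)$ is isotopic to the restriction of $f_2$, and then to that of $f_4$.

We have $x\le5+\frac32b$. This is clear if $x\le\frac{13}2$, and otherwise $1+b>c(1,x)\ge\frac{13}5$ gives $5+\frac32b>7$. It follows that $\frac25(\mu_1+\mu_3)+\frac52\mu_2\le\rho$ on $Q$. So we can rotate $Q$ to $Q'$ inside $E_4\times\CC$. Finally, by Theorem \ref{four}, the restriction of $f_4$ to $E(x,1)$ is isotopic in $\mathring B^4(R)$ to an embedding into $\mathring B^4(S)$. \qed

\subsection{Isotopies of polydisks.}

Let $R>a_1+a_2+m$. If neither $a_1$ nor $a_2$ equals $m$, there is room to exchange $z_2$ with the coordinate of $m$ by a rotation. So we may assume that $a_2=m=1$ and $R>a_1+2$. Decreasing $h$ from $a_1$ to $1$ in $\Phi_h\times\mathrm{id}$ moves the polydisk into $Z(3+\epsilon)$.

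It remains to reach $Z(1+m'+\epsilon)$ when $m'<a_1$. We may take $a_3=m'$. Continue the last isotopy by precomposing with a rotation exchanging $z_1$ and $z_3$, and then increase $h$ to $m'$. The final image is $P(m',1,a_1,a_4,\dots,a_n)$. This proves the existence part of Theorem \ref{poly}.

\section{Obstructions to embeddings.}\label{emb}

In this section $X=\{\mu\in\Omega\}\subset\CC^n$ is a product of ellipsoids, with $n\ge2$. We assume that $\one=(1,\dots,1)$ is an interior point of $\Omega$, and that $\psi:X\to Z(3)$ is a symplectic embedding.

\subsection{The disk potential.}

We regard $\psi(X)$ as a subset of $M=\CC P^2(3)\times T^{2n-4}$, where lines have area $3$ and the second factor is a product of large $2$-tori. Let $L=\psi(\{\mu=\one\})$. The group $\pi_2(M,L)$ is generated by $n$ disks of area $1$ and Maslov index $2$, together with the line, which has area $3$ and Maslov index $6$. So $L$ is monotone. A class of area $1$ is determined by its boundary $v\in\ZZ^n$, and $\sum v_j\equiv1$ modulo $3$.

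Holomorphic disks of area $1$ are simple \cite{La} and cannot bubble. For generic tame $J$, those with boundary class $v$ and one boundary marked point therefore form a closed $n$-manifold $\mathcal D(v)$, which we orient using the invariant framing of $L$. Let $n_v$ be the degree of the evaluation map $\mathcal D(v)\to L$. The Laurent polynomial $W=\sum n_vx^v$ is independent of $J$.

The next lemma is a case of the known bounds on Lagrangian flux, see \cite{EGM} and \cite{STV}.

\begin{lemma}\label{flux}
If $n_v\ne0$ then $1+\langle v,\mu-\one\rangle\ge0$ for all $\mu\in\Omega$. Consequently either $v$ is one of the $e_j$, or all $v_j\le0$.
\end{lemma}

\begin{proof}
Let $\one+e$ be an interior point of $\Omega$. Choose a function $\chi$, supported near the segment from $\one$ to $\one+e$, with $\chi(\one)=1$ and $\partial_e\chi>-1$. Put $f(\mu)=\mu+\chi(\mu)e$. The form $\omega'=\sum df_j\wedge d\theta_j$ on $\psi(X)$ extends by $\omega$ to $M$.

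The matrix $Df$ has positive eigenvalues. So the Lyapunov equation $Df\,\Gamma+\Gamma Df^t=2I$ has a unique solution $\Gamma(\mu)$, which is symmetric and positive definite. The almost-complex structure $J\partial_\theta=-\Gamma\partial_\mu$ is tamed by both $\omega$ and $\omega'$. Extend it to $M$ and perturb it to be generic. There is a holomorphic disk with boundary $v$, and its $\omega'$-area $1+\langle v,e\rangle$ is positive.

For the last statement, take $\mu_j=0$ when $v_j>0$ and $\mu_j=1+\epsilon$ otherwise. This gives $\sum_{v_j>0}v_j+\epsilon\sum_{v_j<0}|v_j|\le1$.
\end{proof}

\subsection{Constant terms.}

Write $\ct$ for the constant term of a Laurent polynomial, and let $V_0=x_1+x_2+1/(x_1x_2)$.

\begin{proposition}\label{period}
$\ct(W^k)=\ct(V_0^k)$ for all $k$.
\end{proposition}

For $n=2$ this is a case of Tonkonog's quantum period theorem \cite{To}, which builds on an idea of Cieliebak and Mohnke \cite{CM}. That theorem assumes that $[\omega]$ is proportional to $c_1$, which fails for our $M$ when $n>2$. We therefore give a proof.

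Both sides vanish unless $3$ divides $k$, so fix $k=3d>0$. We will show that $\ct(W^k)$ does not depend on $X$ or $\psi$. This is enough. For the inclusion of a small polydisk, $L$ is the product of the Clifford torus with circles, and $W=V_0+x_3+\dots+x_n$ by \cite{Cho}.

Choose coordinates $(p,\theta)\in\RR^n\times\RR^n/\ZZ^n$ on a neighborhood $U_4$ of $L$, where $U_r=\{|p|\le r\}$, in which $L=\{p=0\}$ and $\omega=\epsilon\sum dp_j\wedge d\theta_j$. For large $T$, let $J$ be any compatible almost-complex structure for which $Tp+i\theta$ is holomorphic on $U_4$. All estimates below are uniform in such $J$.

For $1\le r\le2$, take a smooth radial map which collapses $U_r$ onto $L$, is a diffeomorphism outside $U_r$, and is the identity outside $U_3$. Let $\sigma_r$ be the pullback of $\omega$ by this map. It vanishes on $U_r$ and tames $J$ elsewhere. Its integral over a planar surface with boundary in $U_r$ is an integer, as one sees by capping off the boundary. Put $\sigma=\sigma_2$.

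\begin{lemma}\label{small}
Let $u:\CC\cup\{\infty\}\to M$ be continuous, of area at most $k$, with $u(\infty)\in L$ and $u(\{|z|\ge1\})\subset U_2$. Suppose that either $u$ is holomorphic, or $u$ is holomorphic on some disjoint closed disks in $\{|z|<1\}$ and maps their complement to $U_2$ by
\begin{equation}\label{seam}
(p,\theta)=(s\re w/T,\ \im w),
\end{equation}
with $w$ holomorphic and $0\le s\le1$. Then on every component $K$ of $u^{-1}(M\setminus U_1)$ the integral of $u^*\sigma$ is a positive integer, and $K$ has diameter $O(1/T)$. The same conclusions hold for a holomorphic disk of area $1$ with boundary on $L$.
\end{lemma}

\begin{proof}
In all cases $u^*\sigma_r\ge0$, and $u^*\omega\ge\epsilon T|dp|^2$ over $U_4$. Choose a generic $r$ slightly above $1$, and let $K'$ be the part of $K$ mapped outside $U_r$. Then $\int_Ku^*\sigma=\int_{K'}u^*\sigma_r$ by Stokes' theorem, and this is a positive integer.

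The Dirichlet integral of $p\circ u$ over $u^{-1}(U_4)$ is at most $k/\epsilon T$. On $\{|z|>1\}\cup\{\infty\}$ this map is harmonic and vanishes at $\infty$, so for large $T$ we have $|p|\le\frac12$ on $\{|z|\ge2\}$. If $K$ has diameter $\delta$, then a band of parallel segments, of width $\delta$ and length at most $4$, joins $K$ to $\{|z|=2\}$. Along each segment $|p|$ passes from $1$ to $\frac12$. The Cauchy--Schwarz inequality gives $\delta/16\le k/\epsilon T$. For a disk, use its boundary in place of $\{|z|=2\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{period}]
{\it Step 1: a count of spheres.} Let $\overline{\mathcal M}$ be the space of genus $0$ stable maps of degree $d$ with one marked point, and let $\mathbb L$ be the cotangent line at that point. The descendant Gromov--Witten invariant
$$I_k=\big\langle[\overline{\mathcal M}]^{\mathrm{vir}},\ \mathrm{ev}^*[\mathrm{pt}]\cup c_1(\mathbb L)^{k-2}\big\rangle$$
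is independent of $J$. On the open set of regular simple curves, the virtual class is the usual orientation class. See \cite{HS} and \cite{Hi}. These are the only facts about $I_k$ that we use.

Let $o\in L$ be the point $p=\theta=0$, and consider a stable map in $\mathrm{ev}^{-1}(o)$. Parameterize its marked component by $u:\CC\cup\{\infty\}\to M$, with the marked point at $\infty$. Let $\nu$ be the measure $u^*\sigma$ on $\CC$, plus an atom at each node whose mass is the area of the tree attached there. Then $\nu$ has compact support and mass $k$. By stability it is not a single atom. Put $m_l=\int z^l\,d\nu$. These moments are continuous under Gromov convergence.

Scale $z$ so that $\max|z|=1$ on the support of $\nu$. By Lemma \ref{small}, $\nu$ is obtained from a sum of $k$ unit atoms by moving mass through distances $O(1/T)$, and one of these atoms is close to the unit circle. The first $k$ power sums of $k$ complex numbers determine the numbers continuously. Hence, for large $T$,
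\begin{equation}\label{moments}
\max_{1\le l\le k}|m_l|\ge\text{const}>0\quad\text{in this scaling.}
\end{equation}

If we translate so that $m_1=0$, then $m_l$ becomes a section of $\mathbb L^l$. By (\ref{moments}), $[m_2:\dots:m_k]$ maps a neighborhood of $\mathrm{ev}^{-1}(o)$ to the weighted projective space $\mathbb P(2,\dots,k)$, and pulls $\mathcal O(1)$ back to $\mathbb L$. On that space $\int c_1(\mathcal O(1))^{k-2}=1/k!$.

Fix distinct points $\zeta_1,\dots,\zeta_k$ with sum zero, and disjoint closed disks $D_i\subset\{|z|<1\}$ centered at them. Write $tD_i$ for the concentric disk with $t$ times the radius. Consider the equations
\begin{equation}\label{power}
m_l=\zeta_1^l+\dots+\zeta_k^l,\qquad1\le l\le k.
\end{equation}
By (\ref{moments}), the support of $\nu$ is uniformly bounded for all solutions. So for large $T$ the $k$ unit atoms are close to the $\zeta_i$. In particular there are no nodes, since a node carries mass at least $3$. Also $u^{-1}(M\setminus U_1)$ has exactly one component in each $\frac14D_i$, and no others.

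Every nonconstant sphere, and every nonconstant disk on $L$, leaves $U_4$. We may therefore choose $J$ so that the simple spheres with $u(\infty)=o$ and the disks of area $1$ are regular, see \cite{MSa}, chapter 3. The parameterized simple spheres of degree $d$ with $u(\infty)=o$ then form a manifold of dimension $2k$. The $j$-fold covers form families of dimension $2(k/j+2j-2)$, which is less than $2k$ for $j\ge2$ because $k/j\ge3$. By Sard's theorem, after moving the $\zeta_i$ slightly, all solutions of (\ref{power}) are simple and transverse. They form one fiber of the map to $\mathbb P(2,\dots,k)$, so their signed count is $k!\,I_k$.

{\it Step 2: cutting the spheres.} Let $\Sigma$ be the sphere with the interiors of the $D_i$ removed. For $0\le s\le1$, let $\mathcal M_s$ consist of the tuples of holomorphic maps $w:\Sigma\to\CC^n/i\ZZ^n$ and $u_i:D_i\to M$ such that:
\begin{itemize}
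\item $w(\infty)=0$ and $\int u_i^*\sigma=1$;
\item $u_i$ maps the closure of $D_i\setminus\frac12D_i$ into the interior of $U_2$;
\item $u_i$ agrees with (\ref{seam}) along $\partial D_i$;
\item the measure $\sum u_i^*\sigma$ satisfies (\ref{power}).
\end{itemize}
Thus $\mathcal M_1$ is the set counted in Step 1. After reflecting $w$ across $\partial D_i$, the third condition says that the boundary values lie in the graph of $w\mapsto s\re w+i\im w$ in $\overline{\CC^n}\times\CC^n$. This graph is totally real for all $s>-1$. So we have a family of elliptic boundary value problems of index $0$.

We claim that $\bigcup_s\mathcal M_s$ is compact. On $D_i\setminus\frac12D_i$ write $w_i=(Tp+i\theta)\circ u_i$. Its real part is bounded, so $dw_i$ is bounded with all derivatives near $\partial(\frac23D_i)$. Suppose that $dw$ on $\Sigma$ and the $dw_i$ on $D_i\setminus\frac23D_i$ were not uniformly bounded. Divide by their norm and use the elliptic estimates for the linear boundary problem which they solve. We get a nonzero limit in which each $dw_i$ vanishes near $\partial(\frac23D_i)$, and hence everywhere. Then the harmonic function $\re w$ has zero normal derivative on $\partial\Sigma$, so $dw=0$ too, which is absurd.

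No sphere can bubble off inside a $D_i$, because it would carry $\sigma$-area at least $3$. It remains to see that limits satisfy the open second condition. By the maximum principle, (\ref{seam}) maps $\Sigma$ into $U_2$, so Lemma \ref{small} applies to a limit. Together with (\ref{power}), it shows that the limit leaves $U_1$ only inside the disks $\frac14D_i$. This proves the claim.

It follows that the signed count of $\mathcal M_s$, after a small perturbation, is independent of $s$. As to signs, the linearized problem is determined up to compact terms by $s$ and by Cauchy--Riemann operators on bundles over the $D_i$ which are framed along the boundary and have relative Chern number $1$. These data form a connected space. Over it we have the orientation continued from the complex one at $s=1$, and the orientation induced at $s=0$ by the framing of $L$. They therefore agree up to a sign which depends only on $n$ and $k$.

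{\it Step 3: the count at $s=0$.} Now each $u_i$ is a disk of area $1$ with boundary on $L$, say of class $v_i$. By solving a Neumann problem for $\re w$, we can find a holomorphic $w$ with $w(\infty)=0$ and $d\im w=d(\theta\circ u_i)$ along each $\partial D_i$ exactly when $\sum v_i=0$. This $w$ is unique and is cut out transversally. The remaining equations are (\ref{power}) and
$$\theta(u_i(\zeta_i'))-\im w(\zeta_i')=0\in\RR^n/\ZZ^n,$$
where $\zeta_i'$ is a fixed point of $\partial D_i$.

The space of parameterized disks $u_i$ is identified with $\mathcal D(v_i)\times\mathring D_i$ by marking $\zeta_i'$ and recording the hyperbolic center of mass $b_i$ of $u_i^*\sigma$. By Lemma \ref{small}, applied in a parameterization where the set $u_i^{-1}(M\setminus U_1)$ contains the center, this set is connected and has hyperbolic diameter $O(1/T)$. So all disks with $b_i\in\frac14D_i$ satisfy the second condition of Step 2, and for these $m_l=\sum b_i^l+O(1/T)$.

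We are thus counting the zeros of a map
$$\prod_i\big(\mathcal D(v_i)\times\tfrac14D_i\big)\to(\RR^n/\ZZ^n)^k\times\CC^k.$$
The terms $\im w(\zeta_i')$ depend only on the forms $d(\theta\circ u_i)$ along the boundary, which lie in an affine space. So these terms can be removed by a homotopy. The error $O(1/T)$ can also be removed, without creating zeros on the boundary. What is left is the product of the evaluation maps and a holomorphic map of the $b_i$ with a single, simple zero. The count is therefore $\pm\prod n_{v_i}$, with a universal sign. Summing over the $v_i$ gives $\ct(W^k)=\pm k!\,I_k$, which does not depend on $L$.
\end{proof}

\subsection{Newton polytopes.}

The Hodge theoretic view of constant terms which we use next is described in \cite{CCGGK}. Note that no genericity or positivity is assumed of the coefficients.

\begin{proposition}\label{newton}
Let $V$ be a Laurent polynomial in $r\ge1$ variables whose Newton polytope $\Pi$ has $0$ in its interior. Suppose that $\ct(V^k)=\ct(V_0^k)$ for all $k$. Then $r=2$, and the polygon $\Pi^\circ=\{y:\langle v,y\rangle\le1\text{ for all }v\in\Pi\}$ has area at most $\frac92$.
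\end{proposition}

\begin{proof}
{\it Step 1: holomorphic forms.} By blowing up a smooth projective toric variety along its boundary, we obtain a smooth compactification $Y$ of $(\CC^*)^r$, with normal crossing boundary, on which $V$ is a morphism to $\CC P^1$. The form $\Theta=\bigwedge dx_j/x_j$ has at most simple poles. Each of its polar divisors defines a toric valuation, see \cite{KM}, section 2.3 and Lemma 2.45. Since $0$ is interior to $\Pi$, every nontrivial toric valuation is negative on $V$. So all poles of $\Theta$ lie in the fiber $Y_\infty$. This has two consequences. First,
\begin{equation}\label{ltwo}
\int(1+|V|)^{-\epsilon}|\Theta|^2<\infty\quad\text{for every }\epsilon>0.
\end{equation}
Second, $\vartheta_t=\Theta/dV$ is a holomorphic $(r-1)$-form on each smooth fiber $Y_t$, $t\in\CC$. Let $\|\vartheta_t\|$ be its $L^2$ norm.

Away from finitely many $t$, the primitive parts of $H^{r-1}(Y_t;\CC)$ form a polarized variation of Hodge structure. By Deligne's theorem (\cite{De}, Proposition 1.13), it is an orthogonal sum of complex subvariations whose local systems are irreducible. Let $\vartheta_t'$ be the component of $\vartheta_t$ in one summand. It is again a holomorphic family of holomorphic forms, and $\|\vartheta_t'\|\le\|\vartheta_t\|$.

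Write $dV\wedge\vartheta'=f\Theta$. By Fubini's theorem, (\ref{ltwo}) also holds for $f\Theta$. So $f$ is locally square integrable, and extends holomorphically to $(\CC^*)^r$. In the coordinates $y_j=\log|x_j|$ we have $|V|\le Ce^{C|y|}$. By Parseval's identity, a monomial $x^v$ can occur in $f$ only if $\int e^{2\langle v,y\rangle-C\epsilon|y|}dy<\infty$ for all $\epsilon$. Hence $f$ is constant. We conclude that $\vartheta$ lies in a single irreducible summand $\mathcal E$.

{\it Step 2: periods.} The unit torus $T^r$ is null-homologous in $Y$. Indeed, a suitable translate of it bounds a solid torus which meets one toric divisor, away from the centers of the blow-ups. Fix a chain bounded by $T^r$. For large $|t|$, its intersection with $Y_t$ is a class $\gamma\in H_{r-1}(Y_t;\ZZ)$ which is invariant under the monodromy at infinity. The residue theorem gives
$$\pm2\pi i\int_\gamma\vartheta_t=\int_{T^r}\frac{\Theta}{t-V}=(2\pi i)^r\varpi(t),\qquad\varpi(t)=\sum_k\ct(V^k)\,t^{-k-1}.$$
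Since $\mathcal E$ is irreducible, pairing with $\vartheta$ identifies $\mathcal E^*$ with the span of the analytic continuations of $\varpi$.

All of this applies to $V_0$, with the same $\varpi$. We mark the corresponding objects with a superscript $0$. We obtain an isomorphism of local systems $\mathcal E\cong\mathcal E^0$ which takes $\vartheta$ to $\vartheta^0$. Now $\|\vartheta_t\|^2$ is the value on $\vartheta_t$ of the flat Hermitian form given by the cup product. By Schur's lemma such a form is unique up to a factor. Hence
\begin{equation}\label{ratio}
\|\vartheta_t\|^2=\lambda\|\vartheta_t^0\|^2\quad\text{for a constant }\lambda>0.
\end{equation}

{\it Step 3: volumes.} Let $\vol_V(t)$ be the Haar measure of $\{|V|\le t\}$, normalized as $dy$ times the probability measure on $T^r$. Integrating (\ref{ratio}) shows that $\vol_V/\vol_{V_0}$ is a positive constant, equal to $\lambda$ if $r=2$. As $|V|\le Ct$ whenever $y\in(\log t)\Pi^\circ$, we have
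$$\vol_V(t)\ge(\vol\Pi^\circ-o(1))(\log t)^r\quad\text{as }t\to\infty.$$

For $V_0$ the polygon $\Pi^\circ$ has area $\frac92$, and $\vol_{V_0}(t)\sim\frac92(\log t)^2$. To see this, suppose the largest of its three monomials has modulus $t'>t$. The smallest has modulus at most $1$, so the angles for which $|V_0|\le t$ have measure $O(t/t')$. Such $y$ therefore contribute only $O(\log t)$.

It follows that $r\le2$. If $r=1$ then $\vol_V(t)=O(\log t)$, which is too small. Thus $r=2$, and $\Pi^\circ$ has area at most $\frac92\lambda$.

{\it Step 4: $\lambda\le1$.} The boundary of the surface $Y$ comes from a cycle of rational curves by blowing up points. So $H^1(Y_\infty)$ has rank at most $1$. By the local invariant cycle theorem, $H^1(Y_\infty)$ surjects onto the classes in $H^1(Y_t)$ which are invariant at infinity. These are therefore spanned by the Poincar\'e dual of $\gamma$. The monodromy at infinity fixes $\varpi\in\mathcal E^*$, so it also has a nonzero fixed vector in $\mathcal E$. Hence the dual of $\gamma$ lies in $\mathcal E$.

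The fibers of $V_0$ are plane cubics, and the one over $3$ has a single node. For real $t>3$ its vanishing cycle bounds the disk $\{x_1,x_2>0,\ V_0\le t\}$, which meets $T^2$ once, transversally. So the vanishing cycle has intersection number $\pm1$ with $\gamma^0$. Let $\tilde\gamma^0$ and $\tilde\gamma$ be the continuations of $\gamma^0$ and $\gamma$ along the same loop around $3$. By the Picard--Lefschetz formula, $\gamma^0\cdot\tilde\gamma^0=\pm1$.

Up to a common sign, the periods $A,\tilde A$ of $\vartheta_t$ over $\gamma,\tilde\gamma$ equal those of $\vartheta^0_t$ over $\gamma^0,\tilde\gamma^0$. In particular they are independent over $\RR$. Since $\mathcal E\cong\mathcal E^0$ has rank at most $2$, the duals of $\gamma$ and $\tilde\gamma$ form a basis of $\mathcal E$. Expanding $\vartheta_t$ in this basis gives
$$|\gamma\cdot\tilde\gamma|\ \Big|\int\vartheta_t\wedge\overline{\vartheta_t}\Big|=2\,\big|\im(\overline A\tilde A)\big|.$$
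The same formula holds for $V_0$. Therefore $\lambda\,|\gamma\cdot\tilde\gamma|=1$, and as $\gamma\cdot\tilde\gamma$ is an integer, $\lambda\le1$.
\end{proof}

\subsection{The bounds on $S$.}

\begin{lemma}\label{twovar}
There is a Laurent polynomial
$$V=x+y+\sum n_{pq}x^{-p}y^{-q},\qquad p,q\ge0,\quad p+q+1\in3\ZZ,$$
with $\ct(V^k)=\ct(V_0^k)$ for all $k$, such that the polygon
$$\Delta_V=\{(s,t)\in\RR^2_{\ge0}:\ ps+qt\le p+q+1\text{ whenever }n_{pq}\ne0\}$$
is compact, has area at most $\frac92$, and contains the projection of $\Omega$ to one of the coordinate planes.
\end{lemma}

\begin{proof}
By Proposition \ref{period}, the Newton polytope of $W$ contains $0$. Let $V$ be the part of $W$ supported on the smallest face containing $0$. No other terms contribute to $\ct(W^k)$, and $V$ is not constant because $\ct(W)=0\ne\ct(W^3)$.

The origin is a combination of all the exponents of $V$ with strictly positive coefficients. If $e_j$ is not one of these exponents, then by Lemma \ref{flux} they all have $v_j\le0$, and hence $v_j=0$. So the face spans the coordinate subspace of those $e_j$ which occur in $V$. By Proposition \ref{newton} there are exactly two of them. Rescale the two variables to make their coefficients $1$. Then $\Delta_V=\one-\Pi^\circ$, and it contains the projection of $\Omega$ by Lemma \ref{flux}.
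\end{proof}

The projection of $\Omega$ is a rectangle or a right triangle, with $\one$ in its interior.

\begin{lemma}\label{plane}
If this projection is a rectangle with sides $\alpha,\beta$, then $\alpha+\beta\le3$. If it is a triangle with legs $\alpha,\beta$, then $c(\alpha,\beta)\le3$.
\end{lemma}

\begin{proof}
Assume that $\alpha\le\beta$. As $\Delta_V$ is compact, some $n_{pq}\ne0$ has $q\ge1$, and also $p+q\ge2$. For a rectangle we get
$$(\alpha-1)+(\beta-1)\le p(\alpha-1)+q(\beta-1)\le1.$$

Now let the projection be a triangle $\Delta$. We have $\alpha+\beta<\alpha\beta\le9$. Thus $(\alpha+\beta)^2<9\alpha\beta$, which says that $\beta/\alpha<\tau^4$.

We claim that $V$ is determined by the ratio $\beta/\alpha$. (A recursion of this kind appears in \cite{MiS}.) Put $\xi=\beta/(\alpha+\beta)$, so that $1/\alpha<\xi$ and $1/\beta<1-\xi$. If $n_{pq}\ne0$ and $p+q+1=3d$, then $p\alpha\le3d$ and $q\beta\le3d$. Hence $3d\xi-1<p<3d\xi$, and there is at most one possible term for each $d$. Moreover $\ct(V^{3d})$ equals $\frac{(3d)!}{p!\,q!}n_{pq}$ plus an expression in the terms with smaller $d$. The claim follows by induction.

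Suppose that $c(\alpha,\beta)>3$. After shrinking $\Delta$ slightly we may assume that $\beta/\alpha$ is none of the $r_ir_{i+1}$. By the remark after (\ref{cbounds}), the smaller triangle $\Delta'=\frac3{c(\alpha,\beta)}\Delta$ still has $\one$ in its interior. By the definition of $c$, it lies in the triangle $\Delta_i$ with legs $3/r_i$ and $3r_i$, for some $i$.

For $t<1$ close to $1$, the ellipsoid with moment image $t\Delta_i$ embeds in $\mathring B^4(3)$ by Theorem \ref{four} $(i)$. Lemma \ref{twovar}, with $n=2$, gives a polynomial $V_t$ with $\Delta_{V_t}\supset t\Delta_i\supset t\Delta'$. The claim, applied to $t\Delta'$, shows that $V_t=V$. Hence $\Delta_V\supset\Delta_i$. But $\Delta_i$ has area $\frac92$, so $\Delta_V=\Delta_i$. Then $\Delta\subset\Delta_i$, which gives $c(\alpha,\beta)\le3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $(iii)$]
Suppose that $Q$ embeds in $Z(S)$. As $Q$ is compact, we can decrease $S$ slightly, and then scale so that $S=3$. Now $\kappa>3$ and $\sum_{j\ge2}1/a_j<1$. In particular $b>1$, so $\one$ is an interior point of $\Omega$. By Lemma \ref{plane}, either $b+a_j\le3$ for some $j$, or $c(a_i,a_j)\le3$ for some $i\ne j$. In both cases $\kappa\le3$, a contradiction.
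\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
After sections \ref{sh} and \ref{iso}, only the bound on $S$ remains. Suppose that the polydisk embeds in $Z(S)$ with $S\le\min(m+m',3m)$. As above we may assume that $S=3$, $m>1$ and $m+m'>3$. This contradicts Lemma \ref{plane}.
\end{proof}

\end{document}
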